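# Elementary proofs of Colliot-Thélène's theorems on stably irrational cubic hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliot-Thélène used unramified cohomology of unbounded degree to show that certain diagonal cubics are not universally CH₀-trivial. We prove this with one blow-up and the 27 lines on a cubic surface, using no cohomology. We also prove his existence theorem based on Pfister forms, using only Hensel's lemma and the intermediate value theorem. The same blow-up gives further examples, including cubic fourfolds over every $p$-adic field.

## 1. Results and previous work

A smooth projective variety $X/F$ is *universally CH₀-trivial* if $\deg:\mathrm{CH}_0(X_L)\to\mathbb Z$ is an isomorphism for every field $L\supset F$. Stably rational and retract rational varieties have this property [CTP, Lemme 1.5].

The paper [CT1] gives two constructions of smooth cubics that have a rational point and are not retract rational. We reprove both results at full strength.

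**Theorem A** ([CT1, Théorème 4.1]). *Let $k$ be a field of characteristic $\ne3$, and let $a\in k$ be a non-cube. Let $0\le n\le m$, and let $F$ be a field with*
$$k(\lambda_1,\dots,\lambda_m)\subset F\subset k((\lambda_1))\cdots((\lambda_m)).$$
*Then the smooth cubic*
$$X_n:\quad x^3+y^3+z^3+aw^3+\sum_{i=1}^n\lambda_it_i^3=0$$
*in $\mathbb P^{n+3}_F$ has a rational point and is not universally CH₀-trivial. In particular it is not retract rational.*

**Theorem B.** *Let $k$ be a field of characteristic $\neq2$ with an anisotropic quadratic form in $N\ge3$ variables. Then there is a smooth cubic in $\mathbb P^N_{k((t))}$ that has a rational point and is not retract rational.*

Theorem B contains [CT1, Théorème 3.2], which assumes an anisotropic Pfister form of dimension $2^{n+1}$ and covers $3\le N\le2^n+1$.

### Known proofs

Theorem A also appears in the survey [CT2, §7]. The only proof I know is Colliot-Thélène's. It constructs a symbol in $H^{n+2}(F(X_n),\mathbb Z/3)$ and checks that it is unramified, using an identity of Milnor. It then shows by iterated residues that the symbol is nonconstant. The first step of that induction is quoted from the computation of the Brauer group of the surface $X_0$ [Ma]. The conclusion uses the theorem relating unramified cohomology to CH₀ [Me].

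The proof of [CT1, Théorème 3.2] uses a singular cubic, a birational quadric bundle, an invariant of multiplicative quadratic forms, and the specialization theorem for R-equivalence. Chatzistamatiou and Levine [CL] treated $N=2^\ell$ by degenerating to a quadric and a hyperplane. Colliot-Thélène later gave a simpler criterion for reducible special fibres [CT2, Proposition 7.2], again by specialization of R-equivalence. I claim no novelty for this degeneration or for the range in Theorem B.

### What is new

1. **Theorem A** is proved using only the elementary operations on Chow groups. The key is Lemma 1: adding a term $\pi t^3$ to a cubic with a rational flex loses no information about its rational points in $\mathrm{CH}_0/3$. The surface case is proved directly. Galois cohomology, residues, Brauer groups and cycle modules are all eliminated.
2. **Theorem B** is proved from the definition of retract rationality. The proof needs no specialization theorem and no theory of Pfister forms.
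3. **Theorem C** in §4 is a by-product. Over $\mathbb C((\lambda_1))\cdots((\lambda_n))$ it gives examples in $\mathbb P^N$ for all $3\le N\le 3^{n-1}+2$, whereas Theorems A and B reach $\max(n+2,2^{n-1})$. Over $p$-adic fields it reaches $N=5$, whereas [CTP] and [CT1] reach $N=4$.

Sections 2 and 3 are independent of each other and of §4.

Several ideas have precedents. Pavic and Schreieder [PS] obstruct rationality by intersecting one-cycles with the components of a semistable fibre. Here a component of multiplicity three does the work. Cubic surfaces that reduce to a cone are studied through the base of the cone in [CTKS] and [Br]. The statement of Lemma 2 follows from Manin's computation, and our proof uses correspondences in the manner of Bloch and Srinivas [BS]. The path of valuations in §3 is the segment from $0$ to $\infty$ in the Berkovich line.

### Tools

We use proper push-forward, the localization sequence, and intersection with Cartier divisors, over a field or a discrete valuation ring [Fu, Chapters 1–2 and §20.1]. Over a discrete valuation ring, closed points of the special fibre have dimension $0$, and closures of closed points of the generic fibre have dimension $1$. An effective Cartier divisor $D\subset\mathcal X$ gives a homomorphism
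$$\mathrm{CH}_1(\mathcal X)\to\mathrm{CH}_0(D),\qquad \gamma\mapsto D\cdot\gamma.$$
For a curve $\gamma\subset D$, the class $D\cdot\gamma$ is that of the line bundle $\mathcal O(D)|_\gamma$.

We also use the classical fact that the 27 lines generate the geometric Picard group of a smooth cubic surface [Ma, Chapter IV].

## 2. Proof of Theorem A

### Adding a variable

**Lemma 1.** *Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $\kappa$. Let $f\in R[x_0,\dots,x_r]$ be a cubic form with reduction $\bar f$, and put*
$$X=\{f(x)+\pi t^3=0\}\subset\mathbb P^{r+1}_K,\qquad Y=\{\bar f=0\}\subset\mathbb P^r_\kappa .$$
*Suppose that some line $\Lambda\not\subset Y$ in $\mathbb P^r_\kappa$ cuts out a cycle $3P$ on $Y$. Then there is a homomorphism*
$$\mathrm{CH}_0(X)\longrightarrow \mathrm{CH}_0(Y)/3$$
*that sends each $K$-point of the form $(x:0)$ to the reduction $\bar x$.*

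*Proof.* The blow-up of $\mathbb P^{r+1}_R$ along the section $(0:\dots:0:1)$ is a $\mathbb P^1$-bundle over $\mathbb P^r_R$. Call its projection $p$. Over each standard affine chart of $\mathbb P^r_R$ it has fibre coordinates $(u:t)$, and the blow-down map is $(x;u:t)\mapsto(ux:t)$. Pulling back the equation of $X$ gives a proper flat $R$-scheme
$$\mathcal X:\quad u^3f(x)+\pi t^3=0$$
with generic fibre $X$.

In $\mathcal X$, put $D=\{\pi=f=0\}$ and $E=\{u=0\}$. On the chart $u=1$, the scheme $D$ is cut out by $\pi$, and $E$ is empty. On the chart $t=1$ we have $\pi=-u^3f$, so $D$ is cut out by $f$. Thus $D$ and $E$ are Cartier divisors, and
$$\operatorname{div}(\pi)=D+3E. \tag{1}$$
The map $p$ sends $D$ to $Y$. It identifies $E$ with $\mathbb P^r_\kappa$, and $D|_E$ with $Y$.

Consider the homomorphism
$$\mathrm{CH}_1(\mathcal X)\to\mathrm{CH}_0(Y)/3,\qquad \gamma\mapsto p_*(D\cdot\gamma).$$
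It kills curves in $D$, because $\mathcal O(D)\cong\mathcal O(-E)^{\otimes3}$ by (1). It kills curves in $E$, because $\mathrm{CH}_1(E)$ is generated by $\Lambda$, which maps to $3P$. By the localization sequence
$$\mathrm{CH}_1(D\cup E)\to\mathrm{CH}_1(\mathcal X)\to\mathrm{CH}_0(X)\to0,$$
it factors through $\mathrm{CH}_0(X)$.

The closure of a $K$-point $(x:0)$ is a section lying in the chart $u=1$, where $D$ has equation $\pi=0$. Its image is therefore $\bar x$. ∎

### The surface

**Lemma 2.** *Let $k$ be a field containing a primitive cube root of unity $j$, and let $a\in k$ be a non-cube. Let $S$ be the surface $x^3+y^3+z^3+aw^3=0$. Put $L=k(S)$ and $P=(1:-1:0:0)$, and let $\eta\in S(L)$ be the generic point. Then $\eta-P\notin3\,\mathrm{CH}_0(S_L)$.*

*Proof.* Let $k'=k(\alpha)$ with $\alpha^3=a$. Let $\sigma$ generate $\mathrm{Gal}(k'/k)$, and put $\nu=1+\sigma+\sigma^2$. Let $C\subset S$ be the smooth genus one curve $w=0$, and let
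$$\mathrm{res}:\mathrm{Pic}(S_{k'})\to\mathrm{Pic}(C_{k'})$$
be restriction.

The 27 lines are $x+j^by=z+j^c\alpha w=0$ and their images under permutations of $x,y,z$. They are defined over $k'$, so they generate $\mathrm{Pic}(S_{k'})$. Each meets $C$ in a $k$-rational point. Hence
$$\mathrm{res}\circ\sigma=\mathrm{res}. \tag{2}$$

Let $\ell_b$ be the line $x+j^by=z+\alpha w=0$, and put $\delta=[\ell_0]-[\ell_1]$. Each $\nu\ell_b$ is a plane section. The lines $\ell_0,\ell_1$ meet $C$ in distinct points, which are not linearly equivalent since $C$ has genus one. So
$$\nu\delta=0,\qquad \mathrm{res}(\delta)\ne0. \tag{3}$$

Suppose that $\eta-P$ is divisible by $3$. View $S_L$ as the generic fibre of $\mathrm{pr}_1:S\times S\to S$. Taking closures and using localization gives
$$\Delta-S\times P=3Z+\Gamma\quad\text{in }\mathrm{CH}_2(S\times S),$$
where $\Delta$ is the diagonal and $\Gamma$ is a cycle on $W\times S$ for some curve $W\subset S$, possibly reducible.

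A 2-cycle $T$ on $S\times S$ acts on $\mathrm{Pic}(S_{k'})$ by $T^*\xi=\mathrm{pr}_{1*}(\mathrm{pr}_2^*\xi\cdot T_{k'})$, and this action commutes with $\sigma$. The diagonal acts as the identity and $S\times P$ acts as zero. Thus
$$\delta=3Z^*\delta+\Gamma^*\delta .$$
We show that $\mathrm{res}$ kills both terms, contradicting (3).

For the first term, (2) gives
$$\mathrm{res}(3Z^*\delta)=\mathrm{res}(\nu Z^*\delta)=\mathrm{res}(Z^*\nu\delta)=0.$$

For the second, $\Gamma^*$ factors $\sigma$-equivariantly through $\mathrm{CH}_1(W_{k'})$, the free abelian group on the components of $W_{k'}$. The image of $\delta$ in this group is killed by $\nu$. Its coefficients therefore sum to zero on each $\sigma$-orbit, so it has the form $(1-\sigma)M$. By (2), $\mathrm{res}(\Gamma^*\delta)=0$. ∎

### Conclusion

The point $P=(1:-1:0:\dots:0)$ lies on $X_n$. We may adjoin $j$ to $k$, since $a$ remains a non-cube in an extension of degree at most $2$.

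With the notation of Lemma 2, put $L_i=L((\lambda_1))\cdots((\lambda_i))$. Regard $\eta$ and $P$ as points of every $X_i$ through the linear inclusions $S=X_0\subset X_1\subset\cdots$. We claim that
$$\eta-P\notin3\,\mathrm{CH}_0(X_{i,L_i})\qquad(0\le i\le m).$$
For $i=0$ this is Lemma 2. For the step from $i$ to $i+1$, apply Lemma 1 with $R=L_i[[\lambda_{i+1}]]$ and $Y=X_{i,L_i}$. Its hypothesis holds because the line $x+y=w=t_1=\dots=t_i=0$ cuts out $3P$.

Since $X_n\subset X_m$, the degree zero cycle $\eta-P$ is nonzero in $\mathrm{CH}_0(X_{n,L_m})$. As $F\subset L_m$, Theorem A follows. ∎

**The $p$-adic variant.** The same argument proves [CT1, Théorème 4.4], whose proof is left to the reader there. In that statement $k$ is $p$-adic with $p\ne3$, its residue field contains $j$, the unit $a$ is a non-cube, and $\pi$ is a uniformizer. The assertion is that
$$x^3+y^3+z^3+aw^3+\pi t^3+\sum_{i=1}^n\lambda_it_i^3=0$$
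is not universally CH₀-trivial over any field of definition inside $k((\lambda_1))\cdots((\lambda_m))$.

Let $R$ be the local ring of the smooth $\mathcal O_k$-scheme $x^3+y^3+z^3+aw^3=0$ at the generic point of its special fibre $\bar S$. It has uniformizer $\pi$ and fraction field $k(S)$, and $\eta$ reduces to the generic point of $\bar S$. By Hensel's lemma $\bar a$ is a non-cube, so Lemma 2 applies to $\bar S$. By Lemma 1, $\eta-P$ is not divisible by $3$ on the cubic with $n=0$ over $k(S)$. Now add the terms $\lambda_it_i^3$ as above.

## 3. Proof of Theorem B

Put $K=k((t))$. Scale the anisotropic form $q$ so that $q(1,0,\dots,0)=1$. Since $N\ge3$, the field $k$ is infinite, so there is a cubic form $\Psi$ defining a smooth hypersurface in $\mathbb P^N_k$. Define $X\subset\mathbb P^N_K$ by
$$x_0\bigl(x_0^2-q(x_1,\dots,x_N)\bigr)=t\,\Psi(x_0,\dots,x_N).$$
It is smooth, since it comes from the generic member of a pencil with a smooth member.

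**A gap in valuations.** Let $v$ be a real valuation on an extension of $K$ that extends the $t$-adic valuation and has residue field $k$. For a point $x$ of $X$ over this extension, put $h(x)=v(x_0)-\min_iv(x_i)$. Then
$$h(x)=0\quad\text{or}\quad h(x)\ge1. \tag{4}$$
Indeed, scale $x$ so that $\min_i v(x_i)=0$. If $v(x_0)>0$, then $x_0^2-q$ is a unit because $q$ is anisotropic over $k$. Hence $v(x_0)=v(t\Psi(x))\ge1$.

**A rational curve cannot cross the gap.** The points $(1:1:0:\dots:0)$ and $(0:1:0:\dots:0)$ are smooth points of the reduction of $X$: the derivative in $x_0$ takes the values $2$ and $-1$ there. By Hensel's lemma, each lifts to a Zariski dense subset of $X(K)$. Lifts of the first have $h=0$, and lifts of the second have $h\ge1$.

Suppose that $X$ is retract rational. Then the identity of some dense open $U\subset X$ factors through an open subset of a projective space. Choose $A,B\in U(K)$, both with $x_0\neq0$, such that $h(A)=0$ and $h(B)\ge1$. The line joining their images gives a morphism $\varphi:\mathbb P^1_K\to X$ with $\varphi(0)=A$ and $\varphi(\infty)=B$. Write $\varphi=(\varphi_0:\dots:\varphi_N)$, where the $\varphi_i\in K[s]$ have no common factor.

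For $r\in\mathbb R$, define a valuation on $K(s)$ by
$$v_r\Bigl(\sum c_is^i\Bigr)=\min_i\bigl(\operatorname{ord}_t(c_i)+ir\bigr).$$
The function $H(r)=v_r(\varphi_0)-\min_iv_r(\varphi_i)$ is continuous. It equals $h(A)$ for $r\gg0$ and $h(B)$ for $r\ll0$. So $0<H(r)<1$ on some open interval, and hence for some irrational $r$.

For irrational $r$, the monomials $t^bs^i$ have distinct valuations, so the residue field of $v_r$ is $k$. This contradicts (4) for the point $\varphi\in X(K(s))$. ∎

## 4. A by-product: adding several variables at once

Call a cubic form over a field *3-anisotropic* if it has no nontrivial zero over any finite extension of degree prime to $3$. The proof of Lemma 1 adapts when such a form replaces $t^3$.

**Theorem C.** *Let $R$ be a discrete valuation ring whose fraction field $K$ has characteristic $\ne3$. Suppose that its residue field $\kappa$ carries a 3-anisotropic cubic form $\bar g$ in $s\ge1$ variables. Then some smooth cubic in $\mathbb P^{s+2}_K$ has a rational point and is not universally CH₀-trivial.*

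*Proof.* Let $f(x,y,z)$ be a Weierstrass cubic over $R$ with smooth reduction $C$. Let $P$ be its origin and $\Lambda$ the flex tangent of $C$ at $P$. The lifts of $\bar g$ are Zariski dense among cubic forms over $K$, so we may choose a lift $g(t_1,\dots,t_s)$ that is nonsingular over $K$. With $\pi$ a uniformizer, the cubic
$$X:\quad f(x,y,z)+\pi g(t_1,\dots,t_s)=0$$
is smooth and contains $P$. Put $T=\{\bar g=0\}\subset\mathbb P^{s-1}_\kappa$.

Extend scalars to the local ring of $\{f=0\}\subset\mathbb P^2_R$ at the generic point of $C$. This ring has uniformizer $\pi$ and residue field $L=\kappa(C)$. Call its fraction field $K'$. The curve $f=0$ has a tautological $K'$-point $\tilde\eta$, which reduces to the generic point $\eta\in C(L)$. Put $Y=C_L$ and
$$G=\operatorname{coker}\bigl(\mathrm{CH}_0(Y\times_LT_L)\to\mathrm{CH}_0(Y)/3\bigr).$$

*Step 1: a map $\mathrm{CH}_0(X_{K'})\to G$.* Blow up $x=y=z=0$ in the ambient space. This gives a $\mathbb P^s$-bundle over $\mathbb P^2$, with projection $p$ and fibre coordinates $(u:t_1:\dots:t_s)$. Inside it, put
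$$\mathcal U=\{u^3f+\pi g=0\}\setminus\{u=g=0\}.$$
The generic fibre of $\mathcal U$ is an open subset of $X_{K'}$ containing $\tilde\eta$ and $P$. On the open sets $u\ne0$ and $g\ne0$ we see as before that $\operatorname{div}(\pi)=D+3E$, with Cartier divisors
$$D=p^{-1}(Y)\setminus(Y\times T_L),\qquad E=\mathbb P^2_L\times(\mathbb P^{s-1}_L\setminus T_L).$$
By localization, $p_*$ induces a map $\mathrm{CH}_0(D)\to G$.

The map $\gamma\mapsto p_*(D\cdot\gamma)\in G$ kills curves in $D$, as before. The group $\mathrm{CH}_1(E)$ is generated by the restrictions of $\Lambda\times\text{point}$ and, if $s\ge2$, of $Q\times\text{line}$, where $Q$ is a rational point off $Y$. These map to $3P$ and $0$. We obtain a homomorphism $\mathrm{CH}_0(X_{K'})\to G$ sending $\tilde\eta-P$ to $\eta-P$.

*Step 2: $\eta-P\ne0$ in $G$.* The divisor
$$\Theta=\Delta-C\times P-P\times C$$
on $C\times C$ has degree zero on the fibres of the first projection. Taking closures and intersecting with $\Theta$ therefore defines a homomorphism $\tau:\mathrm{CH}_0(Y)\to\mathbb Z$. Since $\Delta^2=0$, we have $\tau(\eta-P)=-2$.

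The closure of a closed point of $Y\times_L T_L$ is a curve in $C\times C\times T$. By the projection formula, the value of $\tau$ on its image is the degree of a zero-cycle on $C\times C\times T$. This is divisible by $3$, because $\bar g$ is 3-anisotropic. So $\tau$ induces a map $G\to\mathbb Z/3$ that is nonzero on $\eta-P$. ∎

**Corollary.** *Smooth cubics in $\mathbb P^N$ that have a rational point and are not universally CH₀-trivial exist*

1. *over every $p$-adic field and every number field, for $3\le N\le5$;*
2. *over $\mathbb C((\lambda_1))\cdots((\lambda_n))$, $n\ge 1$, for $3\le N\le3^{n-1}+2$.*

*Proof.* A 3-anisotropic form remains so when some of its variables are set to zero. It is therefore enough to find such forms in $3$ and in $3^{n-1}$ variables over the respective residue fields.

For (1), take a discrete valuation with finite residue field, and use the norm form of the cubic extension of that field.

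For (2), start with $t^3$ over $\mathbb C$. If $g$ is 3-anisotropic over $\kappa$, then
$$g(t)+\lambda g(t')+\lambda^2g(t'')$$
is 3-anisotropic over $\kappa((\lambda))$. Indeed, an extension of degree prime to $3$ has residue degree and ramification index prime to $3$. Over it, $g$ takes nonzero vectors to nonzero elements of valuation divisible by $3$. The nonzero summands then have distinct valuations modulo $3$ and cannot cancel. Iterate this $n-1$ times. ∎
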